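# Local information forks: decidability and exact complexity of distributed synthesis from local specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all synchronous architectures for distributed synthesis when each process has its own specification. Feedback, broadcast and shared inputs are allowed. Synthesis is decidable if and only if the architecture has no *local fork*, a pattern detectable in polynomial time. For every decidable architecture we determine the exact complexity for LTL. The algorithm is contract-based: each group of processes exports an automaton describing exactly the assume-guarantee contracts it can honour.

## 1. Introduction

Anand, Mallik, Nayak and Schmuck [1] compute permissive assumptions with distributed synthesis in mind. Each component has its own objective and should say what it needs from the others without excluding any joint solution. They leave the distributed problem to future work. Its basic question is this: when components see only part of the system, for which architectures can a method be sound, complete and terminating, and at what cost?

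**Previous results.**

- For *global* specifications, Pnueli and Rosner [17] proved undecidability in general and non-elementary decidability for pipelines, building on Peterson and Reif [16]. Kupferman and Vardi [12] extended the decidable class. Finkbeiner and Schewe [8] characterised it by the absence of *information forks*.
- For *local* specifications, Madhusudan and Thiagarajan [13] characterised the decidable acyclic architectures. These are essentially pipelines with inputs at both ends. Fridman and Puchala [9] extended the characterisation to cyclic architectures. Both works use point-to-point channels.
- Among contract methods, negotiation of permissive templates is complete for two fully informed players [2]. Under partial information, the method of [14] is incomplete, and the certificates of [7] are found by a bounded search that does not decide realisability. Assumptions about information flow are studied in [6].

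The recent dichotomy of [4] concerns a different model, with two processes, unreliable links and a global specification.

**What is new.** Theorem 1 settles local specifications when each variable may have any set of readers. One criterion covers both global specifications and point-to-point architectures. It yields decidable classes with arbitrarily many communicating processes of pairwise incomparable information. We also prove matching complexity bounds for *every* decidable architecture. For example, any fixed number N ≥ 2 of processes with private inputs on a common bus gives a 3-EXPTIME-complete problem.

**Borrowed ideas.** We use communication languages as trees [13], narrowing of tree automata [12], inductive assume-guarantee reasoning [3], two-player encodings of computations [16, 17], one-time pads supplied by the environment [8], and Stockmeyer's yardsticks [20].

## 2. The model and the main theorem

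An *architecture* has a finite set of processes, a finite nonempty set X of variables, and sets O_p ⊆ V_p ⊆ X for each process p. The process *sees* V_p and *writes* O_p. The sets O_p are pairwise disjoint, and every variable is seen by some process. Variables that no process writes are *inputs*.

A process is *active* if O_p ≠ ∅, and a *monitor* otherwise. A monitor only carries a specification. A global specification is modelled by a monitor that sees X.

An *instance* gives each variable a finite set of bits and each process p an LTL formula φ_p over the bits of V_p. Write Σ_Y for the valuations of the bits of Y ⊆ X, and w|Y for restriction. As in [8], processes react with delay one. A *strategy* is a map σ_p : Σ_{V_p}* → Σ_{O_p}. A *run* is a word ρ ∈ Σ_X^ω with

ρ(t)|O_p = σ_p(ρ[0,t)|V_p) for all active p and all t.

A strategy profile is a *solution* if every run satisfies every φ_p. The *synthesis problem* of an architecture asks whether a given instance has a solution.

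### Normal form

Draw an edge p → q if q sees a variable written by p. *Ancestors* and *descendants* refer to the reflexive transitive closure of this relation. Two processes are *linked* if they have a common descendant. An architecture is *normal* if, for each input, the processes seeing it are connected by links among themselves.

To normalise an architecture, replace each input by one copy for each connected component of its readers. This preserves the solutions. Indeed, the values seen by p depend only on the strategies of its ancestors and on the inputs they see. The ancestors of p that see a given input are pairwise linked, so they receive the same copy. The set of V_p-restrictions of runs is therefore unchanged.

Conversely, an instance of the normalised architecture gives one of the original after padding the copies to equal widths. Input bits that no formula mentions do not affect solvability, since strategies can treat them as 0. So it suffices to study normal architectures.

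### Forks and groups

A *path* is a sequence of variables x_0, …, x_k in which x_0 is an input and each later x_j is written by a process that sees x_{j−1}. Repetitions and k = 0 are allowed. A process *touches* a path if it sees one of its variables.

**Definition.** A *local fork* consists of paths π_1, π_2, a process p and active processes q_1, q_2 such that:

- p touches both paths;
- q_1 touches π_1 but not π_2;
- q_2 touches π_2 but not π_1.

Forks can be found in polynomial time. For each triple (p, q_1, q_2), finding π_1 is a reachability problem on X ∖ V_{q_2}, with two flags recording whether p and q_1 have been met. The same holds for π_2.

A variable is *informed* if some path ends in it, and *blind* otherwise. A process *knows* x if it touches every path ending in x. Let K_p ⊇ V_p be the set of variables known to p, and let R(x) be the set of active processes that know x.

A *group* is a nonempty set R(x) with x informed. The *height* h is the largest length of a chain of groups B_1 ⊋ … ⊋ B_h. For h ≥ 1, the architecture is *coupled* if, for some such longest chain, some process both sees a blind variable and knows an informed x with ∅ ≠ R(x) ⊆ B_1.

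**Theorem 1.** Fix a normal architecture.

**(a)** If it has a local fork, synthesis is undecidable. Moreover, the instances with a finite-state solution and the instances with no solution are recursively inseparable.

**(b)** If it has no local fork, synthesis is decidable, and a finite-state solution can be computed for every solvable instance.

**(c)** In case (b), synthesis is complete under polynomial-time reductions for the following class.

| Architecture | Complexity |
|---|---|
| h ≥ 1, not coupled | (h+1)-EXPTIME |
| h ≥ 1, coupled | (h+1)-EXPSPACE |
| h = 0, some monitor sees an input and a non-input | EXPSPACE |
| h = 0, otherwise | PSPACE |

We write exp_0(n) = n and exp_{k+1}(n) = 2^{exp_k(n)}. Section 3 proves (b) and the upper bounds. Sections 4–6 prove (a) and the lower bounds.

## 3. Architectures without local forks

### 3.1 Structure

**Lemma 2.** Suppose each active p uses a strategy that reads the history of K_p. Then some ordinary profile has the same runs. It is finite-state if the given profile is.

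*Proof.* Let x ∈ K_p ∖ V_p. Then x is not an input, since p does not touch the one-variable sequence x. Let r be its writer.

We claim K_r ⊆ K_p. Take y ∈ K_r and a path π to y. Process r sees a variable of π. Cutting π there and appending x gives a path to x. Process p touches this path and does not see x, so p touches π. Hence y ∈ K_p.

Process p can therefore run a copy of the strategy of each such writer r. By induction on time, it reconstructs the history of K_p from that of V_p. ∎

**Lemma 3.** Suppose there is no local fork.

1. If some process knows informed variables x and y, then R(x) and R(y) are comparable under inclusion. In particular, any two groups are nested or disjoint.
2. For a path π, the set act(π) of active processes touching π is empty or a group.

*Proof.* (1) Suppose p knows x and y, q_1 ∈ R(x) ∖ R(y), and q_2 ∈ R(y) ∖ R(x). Take a path π_1 to x not touched by q_2, and a path π_2 to y not touched by q_1. These form a local fork.

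(2) The set act(π) is the union of the sets R(x) for x on π. Consecutive sets intersect, because the writer of the later variable sees both variables. By (1), the union equals one of these sets. ∎

For the rest of Section 3 there is no local fork. The groups then form a forest under inclusion. We first remove two kinds of variables.

An informed variable x with R(x) = ∅ is an input seen only by monitors, so it influences nothing. Replace φ_p by the language W_p of words over the other variables of V_p that satisfy φ_p for *all* values of these inputs. This language has a universal co-Büchi automaton of exponential size: take a Büchi automaton for ¬φ_p, project, and dualise.

The writer of a blind variable sees only blind variables. By induction on time, the blind variables follow the same sequence β in all runs of a profile, and any β can be produced. We treat β as a parameter, and evaluate W_p with the blind variables set to β.

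For a group B, define sets of informed variables

- C_B = {x : R(x) ⊇ B}, the *common* variables;
- I_B = {x : R(x) ⊋ B}, the *interface*;
- Y_B = {x : ∅ ≠ R(x) ⊆ B}, the *internal* variables.

The *home* of p is the smallest group R(x) with x informed and known to p. By Lemma 3 it exists unless there is no such group. In that case W_p constrains only β, and p writes only blind variables.

If p has home B, we call it a *resident* of B. Then W_p mentions only C_B and blind variables. If p is also active, K_p consists exactly of these variables, and O_p ⊆ C_B. By Lemma 2 we may give p a strategy σ_p : Σ_{C_B}* → Σ_{O_p}.

Let P_B be the set of processes whose home is contained in B. Its active members are exactly the members of B. If B has children B¹, …, Bᵏ in the forest, then I_{Bʲ} = C_B, and

I_B ∪ Y_B = C_B ⊔ Y_{B¹} ⊔ … ⊔ Y_{Bᵏ}.

Also, P_B is the disjoint union of the residents of B and the sets P_{Bʲ}.

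### 3.2 Contracts

Fix β and a profile σ for B. An *open run* of σ is a finite or infinite word over I_B ∪ Y_B in which the outputs of the members of B follow σ. All other variables are unconstrained. Its *trace* is its restriction to I_B.

The decomposition above gives a **gluing property**. A word is an open run of σ if and only if its restriction to C_B follows the residents' strategies and its restriction to each C_B ∪ Y_{Bʲ} is an open run of σ|Bʲ.

A *contract* for B is a pair (A, G) of subsets of Σ_{I_B}*. A word *obeys* A if all its nonempty finite prefixes lie in A. The profile σ *honours* (A, G) if:

- **(H1)** whenever a finite open run has trace wa, where a is a letter and w obeys A, we have wa ∈ G;
- **(H2)** every infinite open run whose trace obeys A satisfies W_p for all p ∈ P_B.

These contracts express only safety properties. Nevertheless, they lose no strategy profile, even for liveness specifications.

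**Lemma 4.** The profile σ honours (A, G) if and only if there are T, G_1, …, G_k ⊆ Σ_{C_B}* with the following properties.

- **(C1)** ε ∈ T.
- **(C2)** Suppose w ∈ T, wa ∈ G_j for all j, and a|O_p = σ_p(w) for all active residents p. Then wa|I_B ∈ G. If moreover wa|I_B ∈ A, then wa ∈ T.
- **(C3)** Every infinite word obeying T satisfies W_p for all residents p.
- **(C4)** Each σ|Bʲ honours (T, G_j).

*Proof.* Assume (C1)–(C4). We prove by induction on length that if the trace of a finite open run obeys A, then every prefix of its C_B-restriction lies in T. The base case is (C1).

Consider an open run with C_B-restriction wa, where w|I_B obeys A. By induction all prefixes of w lie in T. By (C4), wa ∈ G_j for every j. Now (C2) gives wa|I_B ∈ G, which is (H1). It also gives wa ∈ T if wa|I_B ∈ A, completing the induction.

Thus the C_B-restriction of an infinite open run obeys T whenever its trace obeys A. So (C3) and (C4) give (H2).

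Conversely, suppose σ honours (A, G). Let G_j be the set of traces of finite open runs of σ|Bʲ. Let T be the set of C_B-restrictions of those finite open runs of σ whose traces obey A. Then (C1) holds.

Under the hypotheses of (C2), each child has an open run with trace wa, and wa follows the residents' strategies. Gluing gives an open run of σ with C_B-restriction wa. Both conclusions of (C2) follow from (H1) and the definition of T.

Let w be an infinite word obeying T. The finite open runs of σ that restrict to prefixes of w form an infinite, finitely branching tree. By König's lemma, some infinite open run ρ restricts to w. Its trace obeys A, so (H2) gives (C3).

For (C4), condition (H1) holds by the definition of G_j. Take an infinite open run of σ|Bʲ whose trace w obeys T. In the run ρ just constructed for w, replace the Y_{Bʲ}-part by that of the given run. By gluing, the result is an open run of σ whose trace obeys A. It therefore satisfies W_p for all p ∈ P_{Bʲ}. ∎

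### 3.3 Automata

A *Y-tree* is a labelling of Σ_Y*. The size of an automaton includes its alphabets and transitions. We use these standard facts; see also [11].

- Alternating parity tree automata are closed under intersection at polynomial cost.
- An alternating automaton of size m has an equivalent nondeterministic one of size 2^{poly(m)} with poly(m) priorities [15]. Nondeterministic automata are closed under projection of labels.
- *Narrowing* [12]: let Y′ ⊆ Y. An alternating automaton on Y-trees yields one on Y′-trees, with the same states and priorities, that accepts λ exactly when the original accepts w ↦ λ(w|Y′).
- A nonempty automaton accepts a computable regular tree [18].
- Emptiness of alternating parity word automata is in PSPACE. Parity games with m vertices and d priorities are solvable in time m^{O(d)}.

Encode (β, A, G) as the I_B-tree that labels w by β(|w|) and by two bits stating whether w ∈ A and w ∈ G. Let n be the size of the instance.

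**Proposition 5.** Let ℓ be the length of a longest descending chain of groups starting at B. One can construct an alternating parity automaton 𝒜_B, of size exp_{ℓ+1}(poly(n)) and with exp_ℓ(poly(n)) priorities, that accepts (β, A, G) exactly when some profile for B honours (A, G).

*Proof.* Use induction on ℓ. Consider C_B-trees labelled with β, the pullbacks of A and G, the sets T and G_j, and the residents' strategies. A universal automaton of exponential size checks (C1)–(C3). The automaton 𝒜_{Bʲ} checks that some profile for Bʲ satisfies (C4).

The intersection of these automata has size exp_ℓ(poly(n)). Make it nondeterministic, project away T, the G_j and the strategies, and narrow from C_B to I_B. Correctness follows from Lemma 4. ∎

**Proof of (b) and of the upper bounds in (c).** A maximal group B has I_B = ∅. With A and G set to everything, 𝒜_B is a word automaton reading β. It accepts exactly when the members of B can satisfy all specifications of P_B.

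Distinct maximal groups have disjoint sets P_B and Y_B. So the instance is solvable if and only if some β is accepted by all these automata and satisfies W_p for all p without a home. This is nonemptiness of an alternating word automaton of size exp_{h+1}(poly(n)), which is in (h+1)-EXPSPACE.

Suppose h ≥ 1 and the architecture is not coupled. For a maximal group with ℓ = h, no process in P_B sees a blind variable. We can drop β from its labels. Acceptance is then a parity game with exp_{h+1}(poly(n)) vertices and exp_h(poly(n)) priorities. All remaining automata have size exp_h(poly(n)), so their joint emptiness needs only that much space. The total time is exp_{h+1}(poly(n)).

In the last row of the table, no active process sees an input, and each formula mentions only inputs or only blind variables. Formulas of the first kind must be valid, and those of the second kind must be jointly satisfiable. This is PSPACE-complete [19].

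To obtain a finite-state solution, choose an ultimately periodic β and descend through the forest. Given a regular accepted triple (β, A, G), fix these labels in the intersection automaton from Proposition 5. It then accepts a regular tree. This tree supplies finite-state strategies for the residents and regular contracts that the children can honour. Recurse, then apply Lemmas 4 and 2. ∎

**Remark.** The automaton 𝒜_B takes the place of the permissive assumption of [1]. By Lemma 4, every solution arises from compatible contracts, and sibling groups may implement their contracts independently.

A single property of interface traces cannot play this role. Suppose q writes a bit u with φ_q = true, and p must write a bit o satisfying □(o ↔ u). Every sequence of u occurs in some solution. So the only assumption on u that keeps all solutions is *true*, and under it p cannot win.

## 4. Embedding games into an architecture

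A *test* with players 1, …, d has finite sets of bits for *input streams* e_1, …, e_d, *announcements* c_1, …, c_d and an optional *script* c_0. It also has an LTL formula ψ over all these bits. Given a number D and sets J_i ⊆ {1, …, d}, we distinguish two ways to win.

- An *honest win* consists of a fixed sequence c_0 and rules c_i(t) = f_i(e_i[0,t]) that ensure ψ for all inputs.
- A *lax win* consists of a fixed sequence c_0 and rules that ensure ψ for all inputs, where c_i(t) may depend on e_j[0,t+D] for j ∈ J_i and on *all* announcements before time t.

Lax wins account for information that leaks through shared variables. Our tests will have honest wins on positive instances and no lax wins on negative ones.

**Lemma 6.** In a normal architecture, let π be a path touched by an active process. Then act(π) is connected by links among its members, and every process touching π has an ancestor in act(π).

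*Proof.* Let π start at x_0. If π has a second variable, its writer is an active reader of x_0. Every process seeing a later variable of π is a descendant of that writer. If π has no second variable, x_0 has an active reader by hypothesis. So it suffices to prove both claims for the readers of x_0.

These readers are connected by normality. A monitor has no descendant except itself. Hence its neighbours in the link graph are active ancestors of it, and they are pairwise linked. Each monitor reading x_0 therefore has an active ancestor reading x_0, and deleting the monitors preserves connectivity. ∎

**Lemma 7.** In a normal architecture, let p touch paths π_1, …, π_d, and let q_i be an active process touching π_i. Put J_i = {j : q_i touches π_j}, and let D bound the lengths of the paths. From a test without a script one can compute in polynomial time an instance such that

honest win ⇒ solution ⇒ lax win.

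Finite-state honest rules give a finite-state solution. Both implications also hold for tests with scripts, provided some process sees a blind variable and has an ancestor in act(π_1).

*Proof.* We divide variables into tracks of bits. To *relay* a track, a process that sees it must copy it with delay one to a new track on a variable it writes, starting with 0. This is a local LTL requirement. The instance has only the following tracks and requirements.

1. Put e_i on the first variable of π_i and relay it along π_i. Every process touching π_i sees e_i(t) by time t+D.
2. Give each r ∈ act(π_i) a track on one of its outputs. It must be 0 up to time D. Call its value at time t+D+1 the announcement c_{i,r}(t). Relay this track to all descendants of r.
3. Each process must satisfy c_{i,r}(t) = c_{i,r′}(t) for all i, all t, and all its ancestors r, r′ ∈ act(π_i).
4. Process p must satisfy ψ on its copies of the e_i and of one c_{i,r} for each i. Such a copy exists by Lemma 6.

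All delays are constants, and the formulas compensate for them with next operators.

Given an honest win, let every r ∈ act(π_i) announce f_i(e_i[0,t]), and let all processes relay faithfully. This is a solution. It is finite-state if the f_i are.

Conversely, take a solution. By requirement 3 and Lemma 6, all c_{i,r} with the same i coincide. Call them c_i. By requirement 4, ψ holds in every run.

Process q_i chooses c_i(t) from its view up to time t+D. That view consists of zeros, copies of e_j[0,t+D] for j ∈ J_i, and copies of announcements c_j(s) with s < t. So the strategies of the q_i define a lax win.

To handle a script, make it an additional component of c_1. Add a track to the blind variable in the hypothesis. The process in the hypothesis sees this track and receives some c_{1,r}. Require that the script component at index t equal the track at time t. Blind variables take the same values in all runs, so this forces a fixed script. Any fixed script can be produced. ∎

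## 5. Local forks are undecidable

A one-way cellular automaton has an alphabet Z of bit vectors, a rule δ : Z² → Z with δ(0,0) = 0, and a seed s. Its diagram is given by z(0,0) = s, z(u,0) = 0 for u > 0, z(−1,t) = 0, and

z(u,t+1) = δ(z(u−1,t), z(u,t)) for u, t ≥ 0.

Note that z(u,t) = 0 for t < u.

From a Turing machine M one can construct such an automaton, with a special symbol ⊥, so that:

- if M accepts the empty input, only finitely many z(u,t) are nonzero and none is ⊥;
- if M rejects it, some z(u,t) is ⊥.

To see this, take a radius-one rule g simulating M, which erases the tape and the head on acceptance. Simulate each step of g by two one-way steps. The first forms pairs of adjacent symbols. The second maps (a,b), (b,c) to g(a,b,c). Represent both the blank and the pair of blanks by 0.

Define a test with two players. The input e_i contains a *mark* bit and a *pad* k_i(t) ∈ Z. Let u_i be the first time the mark is set, or ∞ if it never is. The *move* of player i is m_i(t) = c_i(t) ⊕ k_i(t). For {i,j} = {1,2} and all t, the formula ψ requires:

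- **(U1)** m_i(t) ≠ ⊥.
- **(U2)** If u_i = 0, then m_i(0) = s and m_i(t+1) = δ(0, m_i(t)).
- **(U3)** If u_i = u_j + 1 < ∞, then m_i(0) = 0 and m_i(t+1) = δ(m_j(t), m_i(t)).

A local fork lets us apply Lemma 7 with J_1 = {1} and J_2 = {2}.

If M accepts, each player plays m_i(t) = z(u_i,t), which is 0 until its mark arrives. This is a finite-state honest win.

Now suppose there is a lax win. For u_1, u_2 ∈ ℕ, define the *world* (u_1,u_2) to be the input in which mark i is set exactly at time u_i and k_i(t) = z(u_i,t). We claim that all announcements are 0 in all worlds.

Suppose this holds before time t. Then all earlier moves equal the pads, and c_i(t) depends only on u_i. If u_i = 0, condition (U2) forces m_i(t) = z(0,t). If u_i > 0, we may evaluate c_i(t) in the world with u_j = u_i − 1. There (U3) forces m_i(t) = z(u_i,t). In both cases c_i(t) = 0, which proves the claim.

So every z(u,t) occurs as a move. By (U1), M does not reject.

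Accepting machines thus give instances with finite-state solutions, and rejecting machines give unsolvable instances. These two sets of machines are recursively inseparable. This proves Theorem 1(a). ∎

## 6. Matching lower bounds

Assume there is no local fork and h ≥ 1.

### 6.1 Choosing the players

Take a longest chain B_1 ⊋ … ⊋ B_h, with B_i = R(x_i) and x_i informed. In the coupled case take a chain witnessing this. Choose q_i ∈ B_i ∖ B_{i+1} for i < h, and p = q_h ∈ B_h.

Let π_1 be any path to x_1. For i ≥ 2, let π_i be a path to x_i not touched by q_{i−1}. Both p and q_i touch π_i.

For i ≥ 2, Lemma 3 shows that act(π_i) is a group. It contains B_i and omits q_{i−1}, so it is a proper subset of B_{i−1}. It therefore omits every q_j with j < i. Hence Lemma 7 applies with **J_i ⊆ {1, …, i}**.

In the coupled case, let r see a blind variable and know an informed x with ∅ ≠ R(x) ⊆ B_1. Take a path π to x. By Lemma 6, r has an ancestor in act(π). This group meets the maximal group B_1, so it lies in B_1 ⊆ act(π_1). Hence scripts are available.

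### 6.2 Sweeping machines

A *sweeping machine* has states Q, tape symbols Γ, an idle pair ι = (initial state, blank), and a transition map δ : Q × Γ × {0,1} → 2^{Q×Γ}. Write st and sym for the two components of a pair. A *run of width L* on a bit sequence b is a sequence z with z(t) = ι for t < 0 and

z(t) ∈ δ(st z(t−1), sym z(t−L), b(t)) for all t ≥ 0.

This describes a finite control moving around a circular tape of L cells. We need two such machines.

**The counter.** This fixed deterministic machine ignores b and never gets stuck. It marks cell 0, increments an L-bit counter once per sweep, and enters a state *ring* on overflow. For L ≥ 2, it first rings at a time N(L) ≥ 2^L.

**The simulator.** By [5], a language in (h+1)-EXPTIME is decided by an alternating machine in space exp_h(poly). We may assume that it branches in two and halts on every branch. Given an input word w, choose n > |w| + D + 1, polynomial in |w|, such that exp_h(n) exceeds the space used.

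The simulator marks cell 0 and writes the initial configuration. It simulates each step by a bounded number of sweeps, handling left moves by rotating the tape contents. It makes existential choices nondeterministically and reads universal choices from b, in both cases only at cell 0. It gets stuck on rejection and runs forever after acceptance. Its size is polynomial in |w|. For every L ≥ exp_h(n):

- If w is accepted, one can choose an infinite run for every b, with z(t) depending only on b[0,t].
- If one can choose an infinite run for every b, with z(t) depending only on b[0,t+D], then w is accepted.

For the second claim, take b to be zero outside the multiples of L. Since L > D, no existential choice then sees a later universal choice.

For a language in (h+1)-EXPSPACE, the same construction gives a deterministic simulator that ignores b. For every L ≥ exp_{h+1}(n), it has an infinite run exactly when w is accepted.

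### 6.3 The test

Put f = 1 for the time bound and f = 0 for the space bound. We regard the script as player 0. Player f is the *leader* and runs the simulator. Players f+1, …, h are *clocks* and run the counter. Player i is meant to use width L_i, where

L_h = 2^n and L_{i−1} = N(L_i).

Thus L_f ≥ exp_{h+1−f}(n), which is wide enough for the simulator. Each clock measures the width of the preceding player, from a starting time hidden from that player.

The input of clock i contains a mark and a pad. Define u_i and m_i = c_i ⊕ k_i as in Section 5. For the leader, put u_f = 0 and m_f = c_f. If f = 1, the stream e_1 contains b. The stream e_h additionally contains an n-bit *address* and a *challenge* bit.

Moves encode pairs (state, symbol), and we put m_i(t) = ι for t < 0. Write δ_i for the transition map of player i, and let Step_i(t,γ) mean

m_i(t) ∈ δ_i(st m_i(t−1), γ, b(t)).

For f ≤ i ≤ h and all t ≥ 0, the formula ψ requires:

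- **(L1)** If t < u_i, then m_i(t) = ι.
- **(L2)** If i < h, t ≥ max(u_i, u_{i+1}), and clock i+1 first rings at time t, then Step_i(t, sym m_i(u_{i+1})).
- **(L3)** If i < h, t ≥ u_i = u_{i+1}, and clock i+1 has not rung at any time ≤ t, then Step_i(t, blank).
- **(L4)** If t ≥ u_h, the address is s mod 2^n at every time s, and the challenge is set exactly at time t+D+1, then Step_h(t, sym m_h(t−2^n)).

**Size of ψ.** Correct counting of addresses has a standard LTL formula of polynomial size. Under the hypotheses of (L4), define

now := ○^{D+1} challenge, and same := ⋀_j (addr_j ↔ ◇(now ∧ addr_j)).

Then *now* holds exactly at t, and t−2^n is the last earlier time at which *same* holds. If there is no such time, the required symbol is blank.

Split each condition according to the state and the tape symbol read. Each case is a fixed first-order sentence over (ℕ,<), whose unary predicates have LTL definitions of polynomial size. By expressive completeness [10], this sentence has a fixed LTL equivalent. Substituting the definitions gives ψ in polynomial time.

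**Accepted words give honest wins.** Let player i play m_i(t) = z_i(t−u_i), where z_i is the run of its machine at width L_i. For the leader, use the run from Section 6.2. A clock whose mark has not arrived plays ι. Clock i+1 first rings at time u_{i+1} + L_i, so (L1)–(L4) hold.

**Lax wins imply acceptance.** Fix a lax win and a sequence b. A *world* is a choice of a finite u_i for each clock. In a world, mark i is set exactly at u_i, and the pad is k_i(t) = z_i(t−u_i), where z_i is the counter's run at width L_i. The addresses are correct and the challenge is never set.

We prove by induction on t that:

1. the leader's move at time t is the same in all worlds;
2. in every world, each player i with t ≥ u_i satisfies Step_i(t, sym m_i(t−L_i));
3. in every world, each clock announces 0 at time t.

By induction, all announcements before t are the same in all worlds. Since J_i ⊆ {1, …, i}, the moves m_i[0,t] depend only on the marks u_j with j ≤ i. This gives (1).

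We prove (2) and (3) for i = h, h−1, …, f in turn. If t < u_i, then (L1) gives (3), and (2) is vacuous. So let t ≥ u_i.

If i = h, modify the input by setting the challenge at time t+D+1. No move up to time t changes, so (L4) gives (2).

If i < h, pass to the world in which u_{i+1} is replaced by max(u_i, t−L_i). This does not change m_i[0,t]. By (3) for clock i+1, that clock's moves are correct up to and including time t. There are two cases.

- If t−L_i ≥ u_i, the clock first rings at t, and (L2) gives (2).
- Otherwise the clock has not yet rung, and m_i(t−L_i) = ι. Now (L3) gives (2).

If player i is a clock, its machine is deterministic and its earlier moves are correct. So (2) implies m_i(t) = z_i(t−u_i) = k_i(t), which is (3). This completes the induction.

By (2), the leader produces an infinite run of width L_f for every b. By (3), the clocks tell it nothing, so its move at time t depends only on b[0,t+D]. Hence w is accepted.

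Lemma 7 now gives (h+1)-EXPTIME-hardness, and (h+1)-EXPSPACE-hardness in the coupled case.

Finally, let h = 0, and let a monitor see both an input and a non-input. The non-input is blind. Put the script on it, and put the address and challenge on the input. Let the monitor require (L4) for the deterministic simulator of width 2^n. The instance is solvable exactly when the simulator has an infinite run. This gives EXPSPACE-hardness and completes the proof of Theorem 1. ∎

## 7. Three special cases

**Global specifications.** Add a monitor that sees every variable. The architecture is then normal, and the monitor touches every path. A local fork exists exactly when two active processes have incomparable sets K_p. This recovers the criterion of [8]. In the decidable case, h is the number of distinct sets K_p, for active p, that contain an informed variable.

**Pipelines with inputs at both ends.** Consider active processes p_1 → … → p_k, with k ≥ 2 and private inputs at p_1 and p_k. This is the decidable shape of [13]. There is no local fork, and the groups are {p_k} and the sets {p_1, …, p_i}. So the problem is (k+1)-EXPTIME-complete.

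**Open components.** Suppose every process is active and has a private input, and no input is shared. Call the set of processes seeing a variable its *scope*. A process then knows only what it sees, because each written variable ends a two-variable path from its writer's private input. So the groups are exactly the scopes.

If there is no local fork, any two scopes are nested or disjoint, by Lemma 3. Conversely, if any two scopes are nested or disjoint, then each act(π) is a scope, which rules out a local fork. Therefore **synthesis for open components is decidable exactly when any two scopes are nested or disjoint**. It is then (h+1)-EXPTIME-complete, where h is the nesting depth of the scopes.

In particular, let N ≥ 2 such components each broadcast to all the others. Then h = 2, so synthesis from local specifications is 3-EXPTIME-complete for every N. With a global specification, the same architecture is undecidable.
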